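\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step \textup{(#1)}.}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title{Summands of Tropical Theta Divisors}
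\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pareschi and Popa conjectured that an irreducible theta divisor is a sum of two positive-dimensional subvarieties only on Jacobians of curves and on intermediate Jacobians of cubic threefolds. We prove a tropical form of this conjecture. Suppose that the theta divisor of an indecomposable principally polarized tropical abelian variety is the sum of two effective tropical cycles of positive dimension, one of them nondegenerate. Then the variety is a tropical Jacobian, unless the summands are two surfaces in a fivefold. This characterizes tropical Jacobians by cycles of any intermediate dimension.

In all cases the Voronoi cell is a zonotope. In dimension five we restrict the possible exceptions to five matroids, and we construct tropical Fano surfaces which show that exceptions occur.
\end{abstract}

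\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}

Let $(A,\Theta)$ be an indecomposable principally polarized complex abelian variety of dimension $g$. By the Matsusaka criterion, $A$ is a Jacobian if it contains a curve of class $[\Theta]^{g-1}/(g-1)!$. It is expected that subvarieties of higher dimension detect Jacobians as well. Debarre \cite{Deb95} conjectured that, for $1\le d\le g-2$, the only subvarieties of the minimal class $[\Theta]^{g-d}/(g-d)!$ are, up to sign and translation, the loci $W_d$ in Jacobians and the Fano surfaces $S$ in intermediate Jacobians of cubic threefolds. Both examples are summands of the theta divisor: by theorems of Riemann and of Clemens--Griffiths \cite{CG72}, one has, up to translation,
\[
\Theta=W_d+W_{g-1-d}\qquad\text{and}\qquad\Theta=S-S .
\]

\smallskip
\noindent\textbf{Conjecture} (Pareschi--Popa \cite[Sec.~8.3]{PP08})\textbf{.}
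If $\Theta$ is the sum of two subvarieties of positive dimension, then $(A,\Theta)$ is the Jacobian of a curve or the intermediate Jacobian of a cubic threefold.
\smallskip

Schreieder proved the conjecture when one summand is a curve \cite{Sch16}. He also showed that summands whose dimensions add up to $g-1$ are nondegenerate in the sense of Ran \cite{Sch17}. Kr\"amer determined all summands in the two known families \cite{Kra20}. Casalaina-Martin, Popa and Schreieder settled the related generic vanishing conjecture in dimension five \cite{CMPS18}.

Tropical Jacobians and their theta divisors were introduced by Mikhalkin--Zharkov \cite{MZ08}. Brannetti--Melo--Viviani \cite{BMV11} described the tropical Schottky locus by means of cographic matroids and asked for geometric characterizations of it. Gross--Shokrieh \cite{GS23} proved that the tropical loci $W_d$ have minimal class, and Ji \cite{Ji26} obtained the converse for $d=1$, in the form of the tropical Matsusaka and Matsusaka--Ran criteria. A characterization by tropical theta constants is due to Mandelshtam \cite{Man26}. The criteria of \cite{Ji26}, like the theorem of \cite{Sch16}, start from a given curve and identify the variety with the Jacobian of that curve. Here we treat summands of arbitrary dimensions, where no curve is given.

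\subsection{Our contribution}

A tropical $d$-cycle is called \emph{nondegenerate} if the tangent $d$-vectors of its cells span the $d$-th exterior power of the tangent space. This is the tropical version of Ran's condition \cite{Ran81}, and for $d=1$ it is the spanning condition of \cite{Ji26}. We write $\star$ for the Pontryagin product. The main result is the following.

\begin{maintheorem}[=Theorem~\ref{thm:main}]\label{thm:A}
Let $(X,\Theta)$ be an indecomposable principally polarized tropical abelian variety of dimension $g$. Let $d,e\ge1$ satisfy $d+e=g-1$ and $(d,e)\ne(2,2)$. The following conditions are equivalent.
\begin{enumerate}
\item There are nonzero effective tropical cycles $Z$ and $W$ of dimensions $d$ and $e$, at least one of them nondegenerate, such that $Z\star W$ is supported on $\Theta$.
\item There are effective tropical cycles $Z$ and $W$ of dimensions $d$ and $e$, both of minimal class, such that $Z\star W=\binom{g-1}{d}[\Theta]$.
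\item $(X,\Theta)\cong(\Jac(\Gamma),\Theta_\Gamma)$ for a smooth tropical curve $\Gamma$ of genus $g$.
\end{enumerate}
\end{maintheorem}

The support condition in (i) holds in particular if $|Z|+|W|\subseteq|\Theta|$. The excluded pair is that of the classical Fano surface, and it is exceptional in tropical geometry too. The matroid of a variety is recalled in Subsection~\ref{subsec:cited}.

\begin{maintheorem}[=Proposition~\ref{prop:fano} and Theorem~\ref{thm:five}]\label{thm:B}
Let $(X,\Theta)$ be indecomposable of dimension five.
\begin{enumerate}
\item If condition (i) of Theorem~\ref{thm:A} holds with $d=e=2$, then $(X,\Theta)$ is matroidal. Unless it is a Jacobian, its matroid is $R_{10}$, or the cycle matroid of a graph obtained from $K_{3,3}$ by adding at most three edges, all within the same vertex class.
\item If $(X,\Theta)$ is matroidal with matroid $R_{10}$ or $M(K_{3,3})$, then it is not a Jacobian, and it carries an effective $2$-cycle $S$ of minimal class such that $S\star(-S)$ is a translate of $6[\Theta]$.
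\end{enumerate}
\end{maintheorem}

The substance of Theorem~\ref{thm:A} is the implication (i)$\Longrightarrow$(iii). Its proof has three parts.

\smallskip
\noindent\textbf{Trace formulas.}
Each way of writing a general point of $\Theta$ as $z+w$ defines a projection of the tangent space of $\Theta$. We show that the $d$-th exterior powers of these projections, taken with multiplicities, add up to a scalar. Sums of this kind were introduced by Ran \cite{Ran81} and were applied to theta divisors by Schreieder \cite{Sch17}. We then transfer the formula to all faces of $\Theta$ that are dual to Delaunay simplices.

\smallskip
\noindent\textbf{The shape of the Voronoi cell.}
We apply one of Hadwiger's translational scissors invariants to the trace formulas on two opposite faces of codimension two. The two resulting identities have opposite signs, and the effectivity of $W$ forces the invariant to vanish. This yields the next result.

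\begin{maintheorem}[=Propositions~\ref{prop:scalar} and~\ref{prop:zonotope}]\label{thm:C}
Let $(X,\Theta)$ be indecomposable. If condition (i) of Theorem~\ref{thm:A} holds for some $d,e\ge1$ with $d+e=g-1$, then the classes of $Z$ and $W$ are multiples of the minimal classes, and the Voronoi cell of $(X,\Theta)$ is a zonotope.
\end{maintheorem}

\noindent\textbf{Excluded minors.}
A zonotopal Voronoi cell determines a regular matroid. We exclude the minors $M(K_5)$ and $M(K_{3,3})$ by averaging a trace inequality over Hamiltonian cycles, and conclude with Tutte's theorem. The idea of reducing a question on minimal classes to these two minors is taken from Engel--de Gaay Fortman--Schreieder \cite{EGFS25}, who use it for algebraic curve classes.

\smallskip
Three questions are left open. We do not show that every effective cycle of minimal class is a summand of $\Theta$, which would be needed to deduce a tropical form of Debarre's conjecture. We assume that one summand is nondegenerate, whereas this is automatic over $\mathbb C$. Finally, we do not decide which varieties belonging to the three graphs with added edges in Theorem~\ref{thm:B}(i) occur.

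\subsection{Structure of this paper}
Section~\ref{sec:prelim} sets up the language and states the results that we quote. Section~\ref{sec:trace} proves the trace formulas. Section~\ref{sec:zonotope} shows that the Voronoi cell is a zonotope, and Section~\ref{sec:minors} excludes the two minors. Section~\ref{sec:fano} constructs tropical Fano surfaces. Section~\ref{sec:main} deduces the main theorems.

\subsection{Notations and conventions}
A \emph{general} point of a polytope is a point outside finitely many proper affine subspaces of its affine hull. An inner product is extended to exterior powers in the usual way, and $u\otimes u'$ denotes the endomorphism $x\mapsto(u',x)u$. Within proofs, cycles may have real weights.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{MZ08,GS23} for tropical abelian varieties, tropical cycles, pushforwards and Pontryagin products.

\subsection{Lattices and theta divisors}
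Let $(X,\Theta)$ be a principally polarized tropical abelian variety of dimension $g$. Write $X=E/\Lambda$. The polarization is an inner product $(\cdot,\cdot)$ on $E$ for which the lattice $N\subset E$ of integral tangent vectors is dual to $\Lambda$. The variety is \emph{indecomposable} if $\Lambda$ is not an orthogonal sum of two nonzero sublattices. Its \emph{Voronoi cell} is
\[
P=\{x\in E\mid 2(x,k)\le(k,k)\text{ for all }k\in\Lambda\}.
\]
We regard cycles on $X$ as $\Lambda$-periodic weighted complexes of polytopes in $E$. The polarization is represented by the theta divisor $\Theta$, which is the union of the facets of the tiling $\{P+k\}_{k\in\Lambda}$, each with weight one. A \emph{facet vector} is an $m\in\Lambda$ such that $P\cap(P+m)$ is a facet of $P$. Facet vectors are primitive and generate $\Lambda$.

A subspace $L\subseteq E$ is \emph{rational} if it is spanned by vectors of $N$. We give $L$ and $E/L$ the lattices $N\cap L$ and $N/(N\cap L)$. Let $\alpha$ be a polytope whose direction space $L_\alpha$ is rational. We write $\xi_\alpha$ for a generator of the top exterior power of $N\cap L_\alpha$, and $\vol\alpha$ for the volume of $\alpha$ with respect to this lattice. A point has volume $1$.

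Two such polytopes $\alpha,\beta$ are \emph{transverse} if $L_\alpha\cap L_\beta=0$. In that case put $L=L_\alpha\oplus L_\beta$, let $T_{\alpha\beta}\colon L\to L$ be the projection onto $L_\alpha$ along $L_\beta$, and identify the top exterior power of $N\cap L$ with $\Z$. Put $\nu(\alpha,\beta)=|\xi_\alpha\wedge\xi_\beta|$. With $j=\dim\alpha$ and $\gamma\in\ext jL$, one has
\begin{equation}\label{eq:projector}
\begin{gathered}
\vol(\alpha+\beta)=\nu(\alpha,\beta)\vol\alpha\vol\beta,\\
\nu(\alpha,\beta)^2\,(\ext jT_{\alpha\beta})\gamma=(\gamma\wedge\xi_\beta)(\xi_\alpha\wedge\xi_\beta)\,\xi_\alpha .
\end{gathered}
\end{equation}

\subsection{Cycle classes and decompositions}
Let $Z$ be an effective tropical $d$-cycle with $d$-cells $\sigma$ and weights $a_\sigma>0$. Put
\[
A_Z=\sum_{\sigma\bmod\Lambda}a_\sigma\vol(\sigma)\,\xi_\sigma\otimes\xi_\sigma .
\]
This is a symmetric positive semidefinite endomorphism of $\ext dE$, and it is invertible exactly when $Z$ is nondegenerate. Orient $\sigma$ by $\xi_\sigma$. By the balancing condition, for each $\omega\in\ext dE$ the chain
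\begin{equation}\label{eq:chain}
Z(\omega)=\sum_{\sigma\bmod\Lambda}a_\sigma(\xi_\sigma,\omega)\,\sigma
\end{equation}
is a cycle on $X$. Its class in $H_d(X,\R)=\ext dE$ is $A_Z\omega$. Thus $A_Z$ is the tropical cycle class of $Z$ in $H_{d,d}(X)=\ext d\Lambda\otimes\ext dN$. The minimal class $[\Theta]^{g-d}/(g-d)!$ corresponds to the identity; see \cite{GS23}.

From now on $d,e\ge1$ and $d+e=g-1$. Let $W$ be an effective $e$-cycle with $e$-cells $\rho$ and weights $b_\rho>0$. The cycle $Z\star W$ is the sum of the polytopes $\sigma+\rho$, for transverse $\sigma$ and $\rho$, with weights $a_\sigma b_\rho\nu(\sigma,\rho)$.

\begin{defi}\label{def:decomposition}
A \emph{decomposition of $\Theta$} is a pair $(Z,W)$ of nonzero effective cycles of dimensions $d$ and $e$ such that $\sigma+\rho\subseteq|\Theta|$ whenever $\sigma$ and $\rho$ are transverse. It is \emph{normalized} if $A_Z=\id$ and $A_W=\id$.
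\end{defi}

The letters $\sigma,\rho$ always denote top-dimensional cells of $Z,W$, and $\alpha,\beta$ denote cells of $Z,W$ of any dimension. Pairs $(\alpha,\beta)$ such that $\alpha+\beta$ contains a given point are counted modulo $(\alpha,\beta)\sim(\alpha+k,\beta-k)$, $k\in\Lambda$. In all other sums, each cell is taken modulo $\Lambda$. All these sums are finite.

\subsection{Delaunay cells and stars}
For $x\in E$, let $\delta(x)$ be the convex hull of the points of $\Lambda$ nearest to $x$. These polytopes are the \emph{Delaunay cells}, and they form a polyhedral subdivision of $E$. Their edges are translates of facet vectors, and the two-dimensional cells are triangles and rectangles. A Delaunay cell $\delta$ is dual to the face
\[
F(\delta)=\{x\in E\mid\delta\subseteq\delta(x)\}
\]
of the Voronoi tiling, whose direction space is the orthogonal complement $\delta^\perp$ of the direction space of $\delta$. We write $\Theta(\delta)$ for the codimension one skeleton of the outer normal fan of $\delta$, with all weights one. It is the star of $\Theta$ along $F(\delta)$, and we view it in $E/L$ for any rational $L\subseteq\delta^\perp$.

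Let $(Z,W)$ be a decomposition of $\Theta$. For a cell $\alpha$ of $Z$ and a rational subspace $L\supseteq L_\alpha$, let $Z_\alpha^L$ be the pushforward to $E/L$ of the star of $Z$ at $\alpha$, the star being viewed in $E/L_\alpha$. It is an effective fan cycle of dimension $d-\dim\alpha$, possibly zero. Define $W_\beta^L$ in the same way.

Suppose that $L=L_\alpha\oplus L_\beta$. Then $Z_\alpha^L\star W_\beta^L$ has codimension one in $E/L$. It is the sum of the cones of $\sigma+\rho$ along $\alpha+\beta$, for transverse $\sigma\supseteq\alpha$ and $\rho\supseteq\beta$, with weights
\begin{equation}\label{eq:localweight}
a_\sigma b_\rho\,\nu(\sigma,\rho)/\nu(\alpha,\beta).
\end{equation}
If $x$ is a general point of $\alpha+\beta$, then the smallest Voronoi face through $x$ contains a neighbourhood of $x$ in $\alpha+\beta$. Hence
\begin{equation}\label{eq:starinside}
L\subseteq\delta(x)^\perp\qquad\text{and}\qquad|Z_\alpha^L\star W_\beta^L|\subseteq|\Theta(\delta(x))| .
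\end{equation}

A polytope $\sigma+\rho$ need not lie in a single facet of $\Theta$, because it may run across a face dual to a rectangle. The next lemma shows that faces dual to simplices are better behaved.

\begin{lemma}\label{lem:simplex}
Let $\delta$ be a Delaunay simplex of positive dimension, and put $L=\delta^\perp$.
\begin{enumerate}
\item Every fan cycle of codimension one in $E/L$ supported on $\Theta(\delta)$ is a multiple of $\Theta(\delta)$. If it is nonzero, then it is not invariant under translation along any line.
\item If $L_\alpha\oplus L_\beta=L$ and $Z_\alpha^L\star W_\beta^L$ is a positive multiple of $\Theta(\delta)$, then $\alpha+\beta\subseteq F(\delta)+\Lambda$.
\item Let $x$ be a general point of $F(\delta)$. Let $\sigma,\rho$ be transverse with $x\in\sigma+\rho$, and let $\alpha+\beta$ be the smallest face of $\sigma+\rho$ containing $x$. Then $L_\alpha\oplus L_\beta=L$.
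\end{enumerate}
\end{lemma}

\begin{proof}
(i) The maximal cones of $\Theta(\delta)$ correspond to the edges of $\delta$. By balancing, the weight is constant on each of these cones, and it is the same for the three edges of any triangle in $\delta$. So it is constant. The second assertion holds because the edges of $\delta$ span $L^\perp$.

(ii) Let $x\in\alpha+\beta$ be general. By \eqref{eq:starinside}, and since all weights are one, the cycle $\Theta(\delta(x))-\Theta(\delta)$ is effective. The difference of the support functions of $\delta(x)$ and $\delta$ is therefore convex, so $\delta(x)=\delta+\delta'$ for a polytope $\delta'$. A vertex $k$ of $\delta'$ is a difference of two lattice points. Thus $\delta+k$ is a Delaunay cell contained in $\delta(x)$. Since $\dim\delta(x)\le\dim L^\perp=\dim\delta$, the two cells coincide, and $x\in F(\delta)+k$. Now take closures.

(iii) Put $L'=L_\alpha\oplus L_\beta$. Since $x$ is general, $\alpha+\beta$ meets $F(\delta)$ in a set of full dimension in $F(\delta)$, so $L\subseteq L'$. The preimage in $E/L$ of $Z_\alpha^{L'}\star W_\beta^{L'}$ is nonzero, is supported on $\Theta(\delta)$, and is invariant under $L'/L$. By (i), $L'=L$.
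\end{proof}

For a Delaunay simplex $\delta$ and a cell $\beta$ of $W$ with $L_\beta\subseteq\delta^\perp$, put
\[
t_\beta(\delta)=\begin{cases}t&\text{if }W_\beta^{\delta^\perp}=t\,\Theta(\delta)\text{ with }t>0,\\0&\text{otherwise.}\end{cases}
\]

\subsection{Results on polytopes and matroids}\label{subsec:cited}
A \emph{unimodular system} is a finite spanning set $\cV\subset N$ such that every basis of $E$ contained in $\cV$ is a basis of $N$. We take its vectors to be nonzero and pairwise nonparallel. Its matroid is regular, and determines the system up to signs and lattice isomorphism \cite{Oxl11}. We call $(X,\Theta)$ \emph{matroidal} if
\[
(x,x)=\sum_{v\in\cV}\lambda_v(v,x)^2\qquad(x\in E)
\]
for a unimodular system $\cV$ and numbers $\lambda_v>0$. We use the following known results.

\begin{thm}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \textup{(Minkowski.)} A polytope is centrally symmetric if each of its facets has an opposite parallel facet of the same volume.
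\item \textup{(McMullen \cite{McM70}.)} A polytope of dimension $g\ge4$ whose $(g-2)$-dimensional faces are all centrally symmetric is a zonotope.
\item \textup{(Erdahl--Ryshkov \cite{ER94}, Erdahl \cite{Erd99}.)} The Voronoi cell is a zonotope if and only if $(X,\Theta)$ is matroidal. In that case the Delaunay subdivision is cut out by the hyperplanes $(v,x)\in\Z$, $v\in\cV$. In particular, the matroid of $\cV$ depends only on $(X,\Theta)$.
\item \textup{(\cite[Thm.~5.2.4]{BMV11}.)} $(X,\Theta)$ is a tropical Jacobian if and only if it is matroidal and its matroid is cographic.
\item \textup{(Tutte \cite{Tut59}.)} A regular matroid is cographic if and only if it has no minor $M(K_5)$ or $M(K_{3,3})$.
\item \textup{(Seymour \cite{Sey80}.)} A $3$-connected regular matroid is graphic, is cographic, is isomorphic to $R_{10}$, or has the rank six matroid $R_{12}$ as a minor.
\end{enumerate}
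\end{thm}

\section{Trace formulas}\label{sec:trace}

In this section, $(Z,W)$ is a decomposition of $\Theta$.

\subsection{The classes of the summands}
Let $m$ be a facet vector, let $H=m^\perp$, and let $\zeta$ generate $\ext{g-1}(N\cap H)$. Let $x$ be a general point of the facet $P\cap(P+m)$. Every transverse pair with $x\in\sigma+\rho$ satisfies $L_\sigma\oplus L_\rho=H$. For each such pair, choose the signs so that $\xi_\sigma\wedge\xi_\rho=\nu(\sigma,\rho)\zeta$. Then
\begin{equation}\label{eq:loop}
\sum_{x\in\sigma+\rho}a_\sigma b_\rho\,(\xi_\sigma,\omega)(\xi_\rho,\omega')=(\zeta,A_Z\omega\wedge A_W\omega')
\end{equation}
for all $\omega\in\ext dE$ and $\omega'\in\ext eE$.

Indeed, the Pontryagin product of the cycles $Z(\omega)$ and $W(\omega')$ of \eqref{eq:chain} is a polyhedral $(g-1)$-cycle supported on $\Theta$, of class $A_Z\omega\wedge A_W\omega'$. The segments $[0,x]$ and $[x,m]$ form a loop of class $m$ in $X$ that meets $\Theta$ only at $x$, where it crosses it. The left side of \eqref{eq:loop} is the intersection number of the cycle with this loop, computed at $x$. The right side is the same number computed in homology.

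\begin{prop}\label{prop:scalar}
Assume that $(X,\Theta)$ is indecomposable and that $Z$ or $W$ is nondegenerate. Then $A_Z$ and $A_W$ are positive scalars. Hence $(Z,W)$ becomes normalized after a rescaling of the weights.
\end{prop}

\begin{proof}
Say that $A_W$ is invertible. If $\omega\in m\wedge\ext{d-1}E$, then the left side of \eqref{eq:loop} vanishes for all $\omega'$, so $m\wedge A_Z\omega=0$. Thus $A_Z$ preserves $m\wedge\ext{d-1}E$. Being symmetric, $A_Z$ commutes with the orthogonal projection onto this subspace. Up to the factor $(m,m)$, that projection is the action of $m\otimes m\in\mathfrak{gl}(E)$ on $\ext dE$.

Let $\mathfrak h\subseteq\mathfrak{gl}(E)$ be the Lie algebra of elements whose action commutes with $A_Z$. It contains $m\otimes m$ for every facet vector $m$. Let $U\ne0$ be a maximal subspace with $U\otimes U\subseteq\mathfrak h$. For $u\in U$, one has
\begin{align*}
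[u\otimes u,\,m\otimes m]&=(u,m)(u\otimes m-m\otimes u),\\
[u\otimes u,\,u\otimes m-m\otimes u]&=(u,u)(u\otimes m+m\otimes u)-2(u,m)\,u\otimes u .
\end{align*}
So $u\otimes m$ and $m\otimes u$ lie in $\mathfrak h$ whenever $(u,m)\ne0$. If $m\notin U^\perp$, such vectors $u$ span $U$, and maximality gives $m\in U$. Every facet vector therefore lies in $U$ or in $U^\perp$. By indecomposability, $U=E$ and $\mathfrak h=\mathfrak{gl}(E)$.

Since $\ext dE$ is an irreducible $\mathfrak{gl}(E)$-module, $A_Z$ has a single eigenspace. It is a positive scalar because $Z$ is nonzero and effective. Now exchange $Z$ and $W$.
\end{proof}

\subsection{The trace formula on a face}
For the rest of this section, the decomposition is normalized.

\begin{lemma}\label{lem:facet}
Let $x$ be a general point of a facet of $\Theta$ with direction space $H$. Then
\begin{equation}\label{eq:facet}
\sum_{x\in\sigma+\rho}a_\sigma b_\rho\,\nu(\sigma,\rho)\,\ext dT_{\sigma\rho}=\id\qquad\text{on }\ext dH .
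\end{equation}
In particular, $Z\star W=\binom{g-1}{d}[\Theta]$.
\end{lemma}

\begin{proof}
Given $\gamma\in\ext dH$, define $\omega'\in\ext eH$ by requiring $(\eta,\omega')\zeta=\gamma\wedge\eta$ for all $\eta\in\ext eH$. Then $\omega'$ is the Hodge star of $\gamma$ in $H$ divided by $|\zeta|$, so $(\zeta,\omega\wedge\omega')=(\gamma,\omega)$. With this choice, \eqref{eq:loop} says that $\sum a_\sigma b_\rho(\xi_\rho,\omega')\xi_\sigma=\gamma$. By \eqref{eq:projector}, this is \eqref{eq:facet} applied to $\gamma$. The last assertion follows by taking traces.
\end{proof}

Let $\delta$ be a Delaunay simplex of dimension $k\ge1$, let $L=\delta^\perp$, and let $x\in F(\delta)$ be general. Let $\cP_j(x)$ be the set of pairs $(\alpha,\beta)$ with
\[
\dim\alpha=j,\qquad L_\alpha\oplus L_\beta=L,\qquad x\in\alpha+\beta .
\]
By Lemma~\ref{lem:simplex}(i), each such pair determines a number $\theta(\alpha,\beta)\ge0$ by
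\[
Z_\alpha^L\star W_\beta^L=\theta(\alpha,\beta)\,\Theta(\delta).
\]

\begin{prop}\label{prop:trace}
For $0\le j\le d$, one has
\begin{equation}\label{eq:trace}
\sum_{(\alpha,\beta)\in\cP_j(x)}\theta(\alpha,\beta)\,\nu(\alpha,\beta)\,\ext jT_{\alpha\beta}=\binom{k-1}{d-j}\id\qquad\text{on }\ext jL .
\end{equation}
In particular,
\begin{equation}\label{eq:tracetop}
\sum_{(\sigma,\beta)\in\cP_d(x)}a_\sigma t_\beta(\delta)\,\nu(\sigma,\beta)\,\ext dT_{\sigma\beta}=\id\qquad\text{on }\ext dL .
\end{equation}
\end{prop}

\begin{proof}
Choose a facet of $\Theta$ containing $F(\delta)$, with direction space $H$. Apply \eqref{eq:facet} at a general point $x'$ of this facet, so close to $x$ that every $\sigma+\rho$ containing $x'$ contains $x$.

Consider such a pair, and let $\alpha+\beta$ be the smallest face of $\sigma+\rho$ containing $x$. By Lemma~\ref{lem:simplex}(iii), $L_\alpha\oplus L_\beta=L$. Hence $T_{\sigma\rho}$ preserves $L$, restricts to $T_{\alpha\beta}$ on $L$, and induces on $H/L$ a projection $\overline T$ of rank $d-\dim\alpha$. It follows that $\ext dT_{\sigma\rho}$ preserves the filtration of $\ext dH$ by the subspaces $\ext jL\wedge\ext{d-j}H$. On the graded piece
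\[
\ext jL\otimes\ext{d-j}(H/L)
\]
it acts as $\ext jT_{\alpha\beta}\otimes\ext{d-j}\overline T$. This operator is zero unless $\dim\alpha=j$, and in that case $\ext{d-j}\overline T$ has trace one.

Now pass to this graded piece in \eqref{eq:facet} and take the trace over the second factor. Since $\dim H/L=k-1$, the right side becomes $\binom{k-1}{d-j}\id$. By \eqref{eq:localweight}, the coefficients of the pairs $(\sigma,\rho)$ belonging to a fixed $(\alpha,\beta)$ add up to $\theta(\alpha,\beta)\nu(\alpha,\beta)$. This proves \eqref{eq:trace}. Finally, $Z_\sigma^L$ is a point of weight $a_\sigma$, so $\theta(\sigma,\beta)=a_\sigma t_\beta(\delta)$.
\end{proof}

\section{The Voronoi cell is a zonotope}\label{sec:zonotope}

\begin{prop}\label{prop:zonotope}
If $\Theta$ has a normalized decomposition, then $P$ is a zonotope.
\end{prop}

\begin{proof}
If a Delaunay cell $\delta$ is centrally symmetric, then the point reflection in its centre preserves $\Lambda$, so $F(\delta)$ is centrally symmetric. This applies to edges and to rectangles. For $g=3$, all two-dimensional faces of $P$ are therefore centrally symmetric, and $P$ is a zonotope. Let $g\ge4$. By Theorem~\ref{thm:cited}(ii), it suffices to show that $G=F(Y)$ is centrally symmetric for every Delaunay triangle $Y$. Put $L=Y^\perp$.

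\step{i}
We introduce the invariant. Let $\varphi$ be a primitive integral linear form on $L$, and let $L_1=\ker\varphi$. Let $Q$ be a polytope whose direction space is rational and lies in $L$ but not in $L_1$. Let $Q^+$ and $Q^-$ be the faces on which $\varphi$ is maximal and minimal, and put
\[
h(Q)=\vol Q^+-\vol Q^- ,
\]
where a face of codimension greater than one in $Q$ is given volume zero. The function $h$ is invariant under translation. It is additive under dissections, because interior facets cancel. Moreover, $h(-Q)=-h(Q)$. By Theorem~\ref{thm:cited}(i), it suffices to prove that $h(G)=0$ for every $\varphi$.

\step{ii}
We apply $h$ to the trace formula. Consider the pairs $(\sigma,\beta)$ with $L_\sigma\oplus L_\beta=L$ and $t_\beta(Y)>0$. By Lemma~\ref{lem:simplex}(ii), each $\sigma+\beta$ is contained in $G+\Lambda$. Cut it along the translates of $G$, and move the pieces into $G$ by lattice translations. Then \eqref{eq:tracetop} is a linear relation, valid almost everywhere and with operator coefficients, between the indicator functions of these pieces and that of $G$. Hence
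\begin{equation}\label{eq:hadwiger}
\sum_{\sigma,\beta}a_\sigma t_\beta(Y)\,\nu(\sigma,\beta)\,h(\sigma+\beta)\,\ext dT_{\sigma\beta}=h(G)\id\qquad\text{on }\ext dL .
\end{equation}

\step{iii}
We factor a graded piece of \eqref{eq:hadwiger}. One has $h(\sigma+\beta)=0$ unless $L_\sigma\subseteq L_1$ or $L_\beta\subseteq L_1$. In both cases $T_{\sigma\beta}$ preserves $L_1$. So \eqref{eq:hadwiger} induces an identity on
\[
\ext dL\big/\ext dL_1\cong\ext{d-1}L_1=:U .
\]
The space $U$ is nonzero, since $\dim L_1=d+e-2\ge d-1$. The terms with $L_\sigma\subseteq L_1$ act as zero on $U$.

For $L_\sigma\not\subseteq L_1$, let $\xi'_\sigma$ generate $\ext{d-1}(N\cap L_\sigma\cap L_1)$, and write $\varphi(N\cap L_\sigma)=\ell_\sigma\Z$ with $\ell_\sigma>0$. If $L_\beta\subseteq L_1$ and $\nu_1=|\xi'_\sigma\wedge\xi_\beta|$, computed in $L_1$, then
\[
\nu(\sigma,\beta)=\ell_\sigma\nu_1,\qquad h(\sigma+\beta)=\nu_1\,h(\sigma)\vol\beta .
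\]
Define a linear map $R\colon U^*\to U$ and a symmetric bilinear form $B_Y$ on $U$ by
\begin{align*}
R(f)&=\sum_{\sigma:\ L_\sigma\subseteq L,\ L_\sigma\not\subseteq L_1}a_\sigma\ell_\sigma h(\sigma)\,f(\xi'_\sigma)\,\xi'_\sigma,\\
B_Y(\gamma,\gamma')&=\sum_{\beta:\ \dim\beta=e-1,\ L_\beta\subseteq L_1}t_\beta(Y)\vol(\beta)\,(\gamma\wedge\xi_\beta)(\gamma'\wedge\xi_\beta).
\end{align*}
View $B_Y$ as a map $U\to U^*$. Pairs that are not transverse contribute nothing to $R\circ B_Y$. By \eqref{eq:projector}, the identity induced on $U$ is therefore
\begin{equation}\label{eq:factor}
R\circ B_Y=h(G)\id .
\end{equation}

\step{iv}
We compare $Y$ with the Delaunay triangle $-Y$. Its dual face is $-G$, with the same direction space $L$. The map $R$ depends only on $L$ and $\varphi$. So \eqref{eq:factor} for $-Y$ reads
\[
R\circ B_{-Y}=-h(G)\id .
\]
Suppose that $h(G)\ne0$. Then $R$ is invertible, and $B_Y+B_{-Y}=0$. Both forms are positive semidefinite, because $W$ is effective. Hence $B_Y=0$, which contradicts \eqref{eq:factor}.
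\end{proof}

\section{Excluded minors}\label{sec:minors}

Let $(Z,W)$ be a normalized decomposition. By Proposition~\ref{prop:zonotope} and Theorem~\ref{thm:cited}(iii), $(X,\Theta)$ is matroidal. Let $\cV$ be its unimodular system and $\cM$ its matroid. This section proves the following.

\begin{prop}\label{prop:minor}
If $e\ge2$, then $\cM$ has no minor $M(K_5)$. If $e\ge3$, then $\cM$ has no minor $M(K_{3,3})$.
\end{prop}

Throughout the section, we assume for a contradiction that $M(K)$ is a minor of $\cM$, where $K$ is $K_5$ or $K_{3,3}$, and that the rank $n\in\{4,5\}$ of $M(K)$ satisfies $n\le e+2$.

\subsection{Hamiltonian cycles and Delaunay simplices}
There is a subspace $L$, spanned by $g-n$ independent vectors of $\cV$, such that the images in $E/L$ of some of the other vectors of $\cV$ form a unimodular system with matroid $M(K)$. Note that $\dim L\ge d-1$. By the uniqueness of unimodular systems, we may identify $N/(N\cap L)$ with the lattice of integer combinations of the vertices of $K$ with coefficient sum zero, in such a way that this system consists of the vectors $q-p$ for the edges $pq$ of $K$. We call $q-p$ the \emph{arc} $p\to q$. Each edge gives two opposite arcs.

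Let $c$ be a directed Hamiltonian cycle of $K$, with arcs $v_0,\dots,v_n$. These arcs add up to zero, and any $n$ of them form a lattice basis. Hence
\[
\delta_c=\{x\in L^\perp\mid(v_0,x)\le1,\ (v_i,x)\le0\text{ for }1\le i\le n\}
\]
is a unimodular simplex for the lattice $\Lambda\cap L^\perp$. By Theorem~\ref{thm:cited}(iii), it is a union of Delaunay cells. Its only lattice points are its vertices, so it is a Delaunay simplex, and $\delta_c^\perp=L$. For an arc $v$ of $c$, let $\delta_{c,v}$ be the facet of $\delta_c$ with outer normal $v$. Then $L_v=\delta_{c,v}^\perp$ is the preimage of $\R v$ in $E$. The polytope $F(\delta_{c,v})$ has $F(\delta_c)$ as a facet, and lies on the side of it towards which $v$ points.

For a $(d-1)$-cell $\tau$ of $Z$ with $L_\tau\subseteq L$, put $C_\tau=Z_\tau^L$. This is an effective fan $1$-cycle in $E/L$. Let $w_\tau(v)\ge0$ be its weight on the ray spanned by $v$.

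\begin{lemma}\label{lem:arcs}
If two distinct arcs $p\to q$ and $p'\to q'$ span rays of $C_\tau$, then $p'=q$ or $q'=p$.
\end{lemma}

\begin{proof}
Call the arcs $v$ and $v'$, and suppose that $p'\ne q$ and $q'\ne p$. Then $K$ has a Hamiltonian path from $q$ to $p$ that visits $q'$ before $p'$. This is clear for $K_5$, and also if $q'=q$ or $p'=p$. In $K_{3,3}$, the paths in question have the form $q,p_1,q_1,p_2,q_2,p$, and in the remaining case one can take $(q',p')$ to be $(p_1,q_1)$ or $(q_1,p_2)$.

Close this path with $v$ to obtain a cycle $c$. Then $-v'$ is the sum of a nonempty set $J$ of arcs of the path. Since $v'\ne v$, the set $J$ is not the whole path. Choose arcs $u\in J$ and $u'\notin J$ of the path. Let $Y$ be the triangular face of $\delta_c$ cut out by the facets with normals other than $v,u,u'$. In $E/Y^\perp$, the fan $\Theta(Y)$ consists of the three rays spanned by the images $\bar v,\bar u,\bar u'$, and the image of $v'$ is $-\bar u$. So $Z_\tau^{Y^\perp}$ contains the rays of $\bar v$ and $-\bar u$.

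Apply \eqref{eq:tracetop} to $Y$, with the roles of $Z$ and $W$ exchanged. It shows that the vectors $\xi_\rho$ with $L_\rho\subseteq Y^\perp$ span $\ext eY^\perp$. Hence $L_\tau\oplus L_\rho=Y^\perp$ for some $\rho$. By \eqref{eq:starinside}, the cycle $Z_\tau^{Y^\perp}$ is supported on $\Theta(\delta)$ for a Delaunay cell $\delta$ lying in a lattice plane parallel to $Y$. Such a plane is tiled by translates of $Y$ and $-Y$. So $\Theta(\delta)$ is contained in $\Theta(Y)$, in $-\Theta(Y)$, or in a line. None of these contains both $\bar v$ and $-\bar u$.
\end{proof}

\subsection{A trace inequality}
Let $\cT$ be the set of $(d-1)$-cells $\tau$ of $Z$, modulo $\Lambda$, such that $L_\tau\subseteq L$ and $C_\tau$ is not contained in a line. For a directed Hamiltonian cycle $c$, let $s(\tau,c)$ be the number of arcs $v$ of $c$ with $w_\tau(v)>0$.

\begin{lemma}\label{lem:contained}
Let $v$ be an arc of $c$. Let $\tau\in\cT$ and let $\beta$ be a cell of $W$ with $L_\tau\oplus L_\beta=L$. If $w_\tau(v)>0$ and $t_\beta(\delta_{c,v})>0$, then $\tau+\beta\subseteq F(\delta_c)+\Lambda$.
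\end{lemma}

\begin{proof}
Choose $\sigma\supset\tau$ that points in the direction $v$ modulo $L$. Then $L_\sigma\oplus L_\beta=L_v$, and Lemma~\ref{lem:simplex}(ii) gives $\sigma+\beta\subseteq F(\delta_{c,v})+\Lambda$. Let $x\in\tau+\beta$ be general. By \eqref{eq:starinside}, the cell $\delta(x)$ is orthogonal to $L$. Moving from $x$ into $\sigma+\beta$, we see that the face of $\delta(x)$ on which $v$ is maximal is a lattice translate of $\delta_{c,v}$. After a translation, it equals $\delta_{c,v}$. Then either $\delta(x)=\delta_{c,v}$, or $\delta(x)$ is the $n$-dimensional cell of $L^\perp$ that has the facet $\delta_{c,v}$ with outer normal $v$, namely $\delta_c$.

We exclude the first case. Since $\tau\in\cT$, some ray of $C_\tau$ is spanned by a vector $f\notin\R v$. Choose an edge vector $m$ of $\delta_{c,v}$ with $(m,f)\ne0$. Since $t_\beta(\delta_{c,v})>0$, the fan $W_\beta^L$ has a maximal cone $\kappa$, of dimension $n-2$, which together with $v$ spans the hyperplane $m^\perp/L$. Then $\kappa+\R_{\ge0}f$ is a cone of codimension one contained in $C_\tau\star W_\beta^L$, and it is not parallel to $v$. All maximal cones of $\Theta(\delta_{c,v})$ are parallel to $v$. By \eqref{eq:starinside}, $\delta(x)\ne\delta_{c,v}$.
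\end{proof}

\begin{lemma}\label{lem:inequality}
There are numbers $r(\tau,v)\ge0$, indexed by $\tau\in\cT$ and the arcs $v$ of $K$, with the following properties.
\begin{enumerate}
\item For every arc $v$, one has $\sum_{\tau}r(\tau,v)=1$, and $r(\tau,v)=0$ if $w_\tau(v)=0$.
\item For every directed Hamiltonian cycle $c$, one has
\[
\sum_{v\in c}\ \sum_{\tau\in\cT:\ w_\tau(v)>0}\frac{r(\tau,v)}{s(\tau,c)}\le n-1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c$ and an arc $v$ of $c$. Let $x$ be a general point of $F(\delta_c)$. Put $U=\ext{d-1}L$ and $D=\dim U\ge1$.

\step{i}
We show that
\begin{equation}\label{eq:side}
\sum_{(\tau,\beta)\in\cP_{d-1}(x)}w_\tau(v)\,t_\beta(\delta_{c,v})\,\nu(\tau,\beta)\,\ext{d-1}T_{\tau\beta}=\id\qquad\text{on }U .
\end{equation}
Apply \eqref{eq:tracetop} to $\delta_{c,v}$ at a general point $x'\in F(\delta_{c,v})$ close to $x$. Each polytope $\sigma+\beta$ with a nonzero coefficient contains $x$, and is a face of $\sigma+\rho$ for some $\rho$ transverse to $\sigma$. By Lemma~\ref{lem:simplex}(iii), the smallest face of $\sigma+\beta$ containing $x$ has direction space $L$. So either $L_\sigma\subseteq L$, or this face is $\tau+\beta$ with $(\tau,\beta)\in\cP_{d-1}(x)$.

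Pass to the quotient $\ext dL_v/\ext dL\cong U$. The terms of the first kind act as zero. In a term of the second kind, $\ext dT_{\sigma\beta}$ acts as $\ext{d-1}T_{\tau\beta}$. For fixed $(\tau,\beta)$, the cells $\sigma$ that occur are those containing $\tau$ that point in the direction $v$ modulo $L$. The sum of $a_\sigma\nu(\sigma,\beta)$ over these cells is $w_\tau(v)\nu(\tau,\beta)$. This proves \eqref{eq:side}.

\step{ii}
For $(\tau,\beta)\in\cP_{d-1}(x)$, we have
\begin{equation}\label{eq:compare}
\theta(\tau,\beta)\ge w_\tau(v)\,t_\beta(\delta_{c,v}).
\end{equation}
To see this, suppose that the right side is positive. Lift a general point of $\Theta(\delta_{c,v})\subset E/L_v$ to a point of $E/L$ far in the direction $v$. The ray $\R_{\ge0}v$ of $C_\tau$ contributes exactly $w_\tau(v)t_\beta(\delta_{c,v})$ to the weight of $C_\tau\star W_\beta^L$ there, and the other rays contribute nonnegative amounts.

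In particular, $\theta(\tau,\beta)>0$ for every nonzero term of \eqref{eq:side}. For such a term, $\tau\in\cT$: otherwise $C_\tau$ would be a line, and $C_\tau\star W_\beta^L$ would be invariant along it, contrary to Lemma~\ref{lem:simplex}(i).

\step{iii}
We define the numbers $r(\tau,v)$. Let $A_v\colon U^*\to U$ and the bilinear form $B_{c,v}$ on $U$ be given by
\begin{align*}
A_v(f)&=\sum_{\tau\in\cT}w_\tau(v)\vol(\tau)\,f(\xi_\tau)\,\xi_\tau,\\
B_{c,v}(\gamma,\gamma')&=\sum_{\beta:\ \dim\beta=e-n+2,\ L_\beta\subseteq L}t_\beta(\delta_{c,v})\vol(\beta)\,(\gamma\wedge\xi_\beta)(\gamma'\wedge\xi_\beta).
\end{align*}
Integrate \eqref{eq:side} over $x\in F(\delta_c)$. By Step~(ii), only cells $\tau\in\cT$ contribute. By Lemma~\ref{lem:contained}, every transverse pair with $\tau\in\cT$ and a nonzero coefficient contributes the full volume of $\tau+\beta$. So \eqref{eq:projector} gives
\[
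A_v\circ B_{c,v}=\vol F(\delta_c)\cdot\id .
\]
Thus $A_v$ is invertible, and $B_{c,v}/\vol F(\delta_c)=A_v^{-1}$ does not depend on $c$. We may therefore define
\[
r(\tau,v)=\frac{w_\tau(v)\vol(\tau)\,B_{c,v}(\xi_\tau,\xi_\tau)}{D\cdot\vol F(\delta_c)}
\]
using any cycle $c$ through $v$. Taking the trace of $A_v\circ B_{c,v}$ proves (i).

\step{iv}
The trace of \eqref{eq:trace} for $\delta_c$ and $j=d-1$ is
\[
\sum_{(\tau,\beta)\in\cP_{d-1}(x)}\theta(\tau,\beta)\,\nu(\tau,\beta)=(n-1)D .
\]
For each pair, average \eqref{eq:compare} over the $s(\tau,c)$ arcs $v$ of $c$ with $w_\tau(v)>0$. This gives
\[
\sum_{v\in c}\ \sum_{\substack{(\tau,\beta)\in\cP_{d-1}(x)\\ w_\tau(v)>0}}\frac{w_\tau(v)\,t_\beta(\delta_{c,v})\,\nu(\tau,\beta)}{s(\tau,c)}\le(n-1)D .
\]
Integrating over $F(\delta_c)$ as in Step~(iii) and dividing by $D\vol F(\delta_c)$ proves (ii).
\end{proof}

\subsection{Averaging over Hamiltonian cycles}

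\begin{proof}[Proof of Proposition~\ref{prop:minor}]
Fix an arc $v=(p\to q)$ and a cell $\tau\in\cT$ with $w_\tau(v)>0$. By Lemma~\ref{lem:arcs}, every arc other than $\pm v$ that spans a ray of $C_\tau$ starts at $q$ or ends at $p$. Apply the lemma again, to pairs of such arcs. It shows that there is a single vertex $z$ such that all of them belong to $\{q\to z,\ z\to p\}$.

Choose $c$ uniformly at random among the directed Hamiltonian cycles through $v$. Such a cycle does not contain $-v$, and contains at most one of $q\to z$ and $z\to p$. So $s(\tau,c)\in\{1,2\}$.

If $K=K_5$, each of the two arcs lies in $c$ with probability $1/3$. Hence $s(\tau,c)=2$ with probability at most $2/3$, and the mean of $1/s(\tau,c)$ is at least $2/3$.

If $K=K_{3,3}$, at most one of the two is an arc of $K$, since $K$ has no triangles. It lies in $c$ with probability $1/2$. Hence the mean of $1/s(\tau,c)$ is at least $3/4$.

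Now average the inequality of Lemma~\ref{lem:inequality}(ii) over all directed Hamiltonian cycles. Each cycle has $n+1$ arcs, and the numbers $r(\tau,v)$ do not depend on the cycle. By Lemma~\ref{lem:inequality}(i), we obtain
\[
5\cdot\tfrac23\le3\quad\text{if }K=K_5,\qquad 6\cdot\tfrac34\le4\quad\text{if }K=K_{3,3}.
\]
Both inequalities are false.
\end{proof}

\section{Tropical Fano surfaces}\label{sec:fano}

Gwena \cite{Gwe05} showed that the matroid $R_{10}$ arises when a cubic threefold degenerates to the Segre cubic. The variety of lines on the Segre cubic consists of fifteen planes and six quintic del Pezzo surfaces, and the complex below is modelled on this configuration. The proof does not use these facts.

\begin{prop}\label{prop:fano}
Let $(X,\Theta)$ be matroidal with matroid $R_{10}$ or $M(K_{3,3})$. Then $(X,\Theta)$ is indecomposable and is not a Jacobian. It carries an effective tropical $2$-cycle $S$ of minimal class such that $S\star(-S)$ is a translate of $6[\Theta]$.
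\end{prop}

\begin{proof}
Both matroids are connected and are not cographic. With Theorem~\ref{thm:cited}(iii) and (iv), this gives the first assertion.

\step{i}
We choose a model. Let $C\cong\Z^{10}$ be the abelian group generated by symbols $[I]$, for the three-element subsets $I\subset\{1,\dots,6\}$, with the relations $[I^c]=-[I]$. We call a pair $\{I,I^c\}$ a \emph{split}. Define
\[
\partial\colon C\to\Z^6/\Z(1,\dots,1),\qquad\partial[ijk]=e_i+e_j+e_k ,
\]
and extend $\partial$ to $C_\R=C\otimes\R$. The image of $C$ consists of the classes whose coordinate sum is divisible by $3$. The ten vectors $\partial[ij6]$ are linearly equivalent to the vectors $e_i+e_j$ of $\R^5$, which form the standard unimodular representation of the self-dual matroid $R_{10}$.

Put $\Lambda=\ker(\partial|_C)$, and let $v_I=-v_{I^c}\in N$ be the coordinate functions on $\Lambda$. Taken one per split, they form the dual unimodular system, whose matroid is again $R_{10}$. So we may assume that the quadratic form of $X$ is $\sum\lambda_Iv_I^2$, the sum running over the splits. For $R_{10}$, all $\lambda_I$ are positive. For $M(K_{3,3})$, which is obtained from $R_{10}$ by deleting an element, exactly one of them is zero. The linear form $x_i+x_j-\frac13\sum_kx_k$ vanishes on $\partial\Lambda$, and this gives the relations
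\begin{equation}\label{eq:circuit}
\sum_{k\ne i,j}v_{ijk}=0\qquad(i\ne j).
\end{equation}

Define $\pi\colon C_\R\to E$ by $\pi([I])=\lambda_Iv_I$. Then $(\pi(y),k)=\sum\lambda_Iy_Ik_I$ for $k\in\Lambda$, so $\pi$ is the identity on $\Lambda$. If $|y_I|\le\frac12$ for all $I$, then
\[
2(\pi(y),k)\le\sum\lambda_I|k_I|\le(k,k)\qquad(k\in\Lambda).
\]
This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $0\ne m\in\Lambda$ have coordinates in $\{0,\pm1\}$. If $|y_I|\le\frac12$ for all $I$, and $y_I=m_I/2$ whenever $m_I\ne0$, then $\pi(y)\in P\cap(P+m)\subseteq|\Theta|$.
\end{itemize}

\step{ii}
We construct $S$. Fix a coset of $C$ in $C_\R$ whose image under $\partial$ contains $e_1$. Its points modulo $\Lambda$ are labelled by their images under $\partial$, and the labels include all $e_k$ and all $-e_i-e_j$.

Choose a pair $\{k,l\}$ and a partition of the other four indices into two pairs $\{i,j\}$ and $\{i',j'\}$. Consider the square in $C_\R/\Lambda$ spanned by $[ijk]$ and $[ijl]$ at the vertex $-e_i-e_j$. Its vertices, in cyclic order, are
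\[
-e_i-e_j,\qquad e_k,\qquad-e_{i'}-e_{j'},\qquad e_l .
\]
Starting from $\{i',j'\}$ gives the same square. Its centre is mapped by $\partial$ to $(e_k+e_l)/2$. We obtain $45$ squares, one for each pair of splits.

Give each square the coefficient $v_{ijk}\wedge v_{ijl}$, with the corresponding orientation. Every edge joins some $-e_i-e_j$ to some $e_k$, and lies in three squares, indexed by $l\ne i,j,k$. Their coefficients add up to zero by \eqref{eq:circuit}. The sum of the squares is therefore a cycle with coefficients in $\ext2N$. Its image under $\pi$, with collapsed squares discarded, is an effective tropical $2$-cycle $S$ on $X$. Since $\sum\lambda_Iv_I\otimes v_I=\id$, we have
\[
A_S=\sum_{\{I,J\}}\lambda_I\lambda_J\,(v_I\wedge v_J)\otimes(v_I\wedge v_J)=\ext2\Bigl(\sum_I\lambda_Iv_I\otimes v_I\Bigr)=\id .
\]
So $S$ has minimal class.

\step{iii}
We show that $S\star(-S)+\pi(y_0)$ is supported on $\Theta$, where
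\[
2y_0=[135]+[146]+[236]+[245]+[123]+[124]+[345]+[346]+[156]+[256].
\]
Every split occurs once in this sum, and $\partial y_0=0$.

Let $\square$ and $\square'$ be two squares with transverse two-dimensional images, and let $\{k,l\}$ and $\{k',l'\}$ be their distinguished pairs. They involve four different splits. The centre of the cube $\square-\square'+y_0$ has integer coordinates at these four splits, and coordinates in $\frac12+\Z$ at the other six. Suppose that $\varepsilon$ is a signed sum of those six splits such that
\begin{equation}\label{eq:epsilon}
\partial\varepsilon=e_k+e_l-e_{k'}-e_{l'},
\end{equation}
and such that some nonempty subsum $m$ of $\varepsilon$ satisfies $\partial m=0$. Then the centre of the cube is congruent to $\varepsilon/2$ modulo $\Lambda$, and $(*)$ shows that $\pi$ maps the cube into $|\Theta|$.

It remains to find $\varepsilon$. This problem is invariant under permutations of $\{1,\dots,6\}$. So we may assume that $\square$ has the splits $125,126$, and $\{k,l\}=\{5,6\}$. The other eight splits are
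\[
156,\ 256,\ 356,\ 456,\qquad135,\ 145,\ 235,\ 245 .
\]
The group generated by $(12)$, $(34)$, $(56)$ and $(13)(24)$ preserves $\square$. It has five orbits on the $28$ pairs of these splits. The orbit of $\{156,256\}$ has two elements, and these pairs are not transverse to $\square$, by \eqref{eq:circuit} for $\{i,j\}=\{3,4\}$. The table treats the other four orbits.
\begin{center}\small
\begin{tabular}{cccll}
\toprule
splits of $\square'$&size&$k'l'$&$m$&$\varepsilon-m$\\
\midrule
$156,356$&$4$&$13$&$[135]-[145]-[235]+[245]$&$[256]+[456]$\\
$135,145$&$4$&$34$&$[235]-[245]-[356]+[456]$&$[156]+[256]$\\
$135,156$&$16$&$36$&$[235]-[245]-[356]+[456]$&$[145]+[256]$\\
$135,245$&$2$&$56$&$[156]-[256]-[356]+[456]-[145]+[235]$&$0$\\
\bottomrule
\end{tabular}
\end{center}
In each row, $\partial m=0$ and \eqref{eq:epsilon} holds. Hence $(S,\pi(y_0)-S)$ is a normalized decomposition of $\Theta$. By Lemma~\ref{lem:facet}, its Pontryagin product is $6[\Theta]$.
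\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{thm}\label{thm:main}
Let $(X,\Theta)$ be indecomposable of dimension $g$, and let $d,e\ge1$ satisfy $d+e=g-1$ and $(d,e)\ne(2,2)$. The following conditions are equivalent.
\begin{enumerate}
\item $\Theta$ has a decomposition $(Z,W)$ of dimensions $(d,e)$ in which $Z$ or $W$ is nondegenerate.
\item There are effective tropical cycles $Z$ and $W$ of dimensions $d$ and $e$, both of minimal class, with $Z\star W=\binom{g-1}{d}[\Theta]$.
\item $(X,\Theta)$ is the Jacobian of a smooth tropical curve of genus $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii). By \cite[Thm.~A and Cor.~8.4]{GS23}, the effective cycles $[W_p]$ have minimal class and satisfy $p!\,[W_p]=[W_1]^{\star p}$. Hence $[W_d]\star[W_e]=\binom{g-1}{d}[W_{g-1}]$. By the tropical Riemann theorem \cite{MZ08}, $[W_{g-1}]$ is a translate of $[\Theta]$. Translating one factor gives (ii).

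A cycle of minimal class is nondegenerate, so (ii) implies (i).

Assume (i). By Proposition~\ref{prop:scalar}, we may take the decomposition to be normalized. Exchanging $Z$ and $W$ if necessary, we may also assume that $d\le e$. By Proposition~\ref{prop:zonotope}, $(X,\Theta)$ is matroidal, with a regular matroid $\cM$ of rank $g$. We claim that $\cM$ has neither $M(K_5)$, of rank four, nor $M(K_{3,3})$, of rank five, as a minor. For $e\ge3$, this is Proposition~\ref{prop:minor}. For $e=2$, we have $d=1$ and $g=4$, so the first minor is excluded by Proposition~\ref{prop:minor} and the second by its rank. For $e=1$, we have $g=3$, and both are excluded by their ranks. By Theorem~\ref{thm:cited}(v), $\cM$ is cographic, and Theorem~\ref{thm:cited}(iv) gives (iii).
\end{proof}

\begin{thm}\label{thm:five}
Let $(X,\Theta)$ be indecomposable of dimension five, and assume that $\Theta$ has a decomposition into two surfaces, one of them nondegenerate. Then $(X,\Theta)$ is matroidal. If it is not a Jacobian, then its matroid is $R_{10}$, or the cycle matroid of a graph obtained from $K_{3,3}$ by adding at most three edges, all within the same vertex class.
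\end{thm}

\begin{proof}
By Propositions~\ref{prop:scalar}, \ref{prop:zonotope} and~\ref{prop:minor}, the variety is matroidal and its matroid $\cM$ has no minor $M(K_5)$. Suppose that $\cM$ is not cographic. Then it has a minor $M(K_{3,3})$. Both matroids have rank five, so this minor is a spanning restriction. Since $\cM$ is simple and $M(K_{3,3})$ is $3$-connected, $\cM$ is $3$-connected.

By Theorem~\ref{thm:cited}(vi), $\cM$ is $R_{10}$ or is graphic. In the second case, it is the cycle matroid of a simple graph on six vertices that contains $K_{3,3}$. If there were an added edge in each vertex class, then contracting the edge between the two remaining vertices would produce $K_5$. So all added edges lie in one class.
\end{proof}

\end{document}
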